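\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\I}{\mathcal{I}_B}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title{Truthful Matroid Double Auctions via One Offer per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braun and Kesselheim showed that matroid double auctions admit two truthful and individually rational mechanisms: a strongly budget-balanced $1/3$-approximation of the optimal social welfare, and a weakly budget-balanced $1/2$-approximation under adversarial online arrival. We give short, self-contained proofs of both results, using mechanisms that ask each agent at most one yes-or-no question.

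For strong budget balance we need no prophet inequality. Prices are fixed in advance, the matroid exchange axiom is used once, and the ratio improves to $(3-\sqrt5)/2\approx0.382$. For weak budget balance we express prices as integrals of spanning probabilities, in a matroid in which the sellers are the hardest elements to span. Budget balance is then immediate, and the ratio $1/2$ follows by counting ranks.
\end{abstract}

\section{Introduction}

In a one-sided market, the auctioneer owns the goods. In a two-sided market they belong to strategic sellers, who must be paid out of what the buyers spend. One therefore asks for \emph{budget balance} in addition to \emph{individual rationality} and \emph{incentive compatibility}. These requirements rule out optimal welfare even with one buyer and one seller~\cite{MS83}, so the goal is approximation.

We consider \emph{matroid double auctions}. Every seller owns one unit of a common good, every buyer wants one unit, and the buyers who are served must be independent in a matroid. The main results of Braun and Kesselheim~\cite[Theorems 1 and 2]{BK21} are two mechanisms for this setting. Both may return to the same seller with a sequence of prices, and both analyses import lemmas from the matroid prophet inequality. We prove the same guarantees without repeated offers and from elementary matroid facts alone.

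\subsection{Bilateral Trade via Blocking}

Our first argument can already be seen with one buyer $b$ and one seller $s$. Post the price $p=\frac12\E[v_b]$ and trade if $v_b\ge p\ge v_s$. Let $U_B$ and $U_S$ be the expected utilities of the buyer and the seller, where the seller's utility includes her item if she keeps it. The expected welfare is $U_B+U_S$.

Call the buyer \emph{blocked} if $v_s>p$, and let $\beta$ be the probability of this event. An unblocked buyer is free to buy, so $U_B\ge(1-\beta)\E[v_b-p]=(1-\beta)p$. If the buyer is blocked, the seller has utility above $p$, so $U_S\ge\beta p$. Individual rationality gives $U_S\ge\E[v_s]$. Hence
\[
\E[\max\{v_b,v_s\}]\le 2p+\E[v_s]\le 2U_B+3U_S .
\]
For bilateral trade, $1/3$ is a weak bound. However, this argument extends to every matroid and any number of sellers.

\subsection{Results}

Table~\ref{tab} lists the guarantees. Both of our mechanisms are deterministic, individually rational and dominant-strategy incentive compatible, and they balance the budget in each single trade.

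\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l||l|}
\hline
 & \textbf{Budget balance} & \textbf{Buyer order} & \textbf{Ratio} & \textbf{Ratio in \cite{BK21}}\\
\hline
Theorem~\ref{thm:strong} & Strong & Chosen by the mechanism & $(3-\sqrt5)/2$ & $1/3$\\
Theorem~\ref{thm:weak} & Weak & Online, adaptive adversary & $1/2$ & $1/2$\\
\hline
\end{tabular}
\caption{Guarantees for matroid double auctions.}
\label{tab}
\end{table}

Braun and Kesselheim state their theorems for two particular algorithms. We obtain every property in those statements, in the same model, with two different and simpler algorithms. We do not treat their further results on combinatorial and knapsack double auctions.

\subsection{Techniques}

For strong budget balance, the proof in~\cite{BK21} prices buyer--seller pairs, recomputes the prices after each allocation, and orders both sides of the market. It must then control how prices change under contraction and truncation of the matroid. This takes four auxiliary lemmas, which draw on two results of Kleinberg and Weinberg~\cite{KW12}. We give each buyer one fixed price, visit the buyers from the highest price to the lowest, and approach a seller only after a buyer has agreed. One counting argument (Lemma~\ref{lem:charge}) then charges the blocked buyers to the sellers' utilities, whether the matroid or the sellers caused the blocking.

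For weak budget balance, the obstacle is that the usual prophet-inequality price of a seller may exceed that of a later buyer. In~\cite{BK21}, the seller is then asked again at the lower price, and a second set of agents records whose prices have been charged. We remove the obstacle instead. When prices are computed, each seller's sampled value is placed on a separate \emph{twin} element. A seller is then spanned only when every element is spanned, so her price is the lowest. Writing prices in terms of spans also lets us prove the required facts about them in a few lines, without the basis-exchange bijection used in~\cite{KW12}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:strong} and~\ref{sec:weak} prove the two theorems and can be read independently. Section~\ref{sec:conclusion} states what remains open.

\subsection{Related Work}

Colini-Baldeschi et al.~\cite{CKLT16} gave a strongly budget-balanced $1/16$-approximation for matroid double auctions. Trade-by-trade budget balance was introduced in~\cite{CGK20}. D\"utting et al.~\cite{DFLLR21} convert one-sided mechanisms into two-sided ones using one sample per seller. Their mechanisms also make single offers to sellers, but have smaller ratios in our setting. As in~\cite{BK21}, our first proof bounds the optimum by a buyers' part plus the sellers' initial values. We know of no earlier proof of either theorem other than that of~\cite{BK21}.

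Several of our ingredients come from one-sided markets. Visiting buyers by decreasing fixed prices, and charging those blocked by the matroid to earlier sales, is due to Chawla et al.~\cite{CHMS10}. Lemma~\ref{lem:charge} extends this argument to sellers who may refuse. Pricing by expected contributions to the optimum, and splitting welfare into base value and surplus, follows~\cite{KW12,FGL15,DFKL17}.

The prices in Section~\ref{sec:weak} are the thresholds of Kleinberg and Weinberg~\cite{KW12}, applied to an enlarged matroid, and the welfare analysis there follows their outline. Our formula is an integral form of the ``critical element'' description of these thresholds~\cite{KW12,DK15}, obtained from the standard level-set analysis of the greedy algorithm. Recent proofs of the matroid prophet inequality~\cite{KP26,ABHM26} use fixed thresholds and a stricter constraint built from minors. They do not apply directly here, because a seller cannot be denied her own item.

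\section{Preliminaries}
\label{sec:prelim}

Let $B$ be a finite set of buyers and $S$ a disjoint set of $k$ sellers. Each seller owns one item, and all items are identical. Agent $e\in B\cup S$ has a private value $v_e\ge0$ for holding an item. The values are independent, have finite means, and follow a known product distribution $\mathcal D$. The buyers who receive items must form an independent set of a matroid $(B,\I)$. The \emph{social welfare} is the total value of all agents who hold an item at the end, and $\OPT$ denotes the expected optimal welfare.

We write $X+e$ for $X\cup\{e\}$ and $z^+$ for $\max\{z,0\}$. In a matroid, subsets of independent sets are independent, and the \emph{exchange axiom} holds: if $X,Y$ are independent and $|X|<|Y|$, then $X+e$ is independent for some $e\in Y\setminus X$. All maximal independent subsets of a set $X$ have the same size $\rk(X)$. The set $\spn(X)=\{e:\rk(X+e)=\rk(X)\}$ grows with $X$ and has rank $\rk(X)$.

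\subsection*{Mechanisms and Their Properties}

The utility $u_e$ of an agent is her value if she holds an item at the end, plus the money she receives, minus the money she pays. We use the following properties.
\begin{itemize}
\item \emph{Dominant-strategy incentive compatibility} (DSIC): a truthful report maximizes an agent's utility, whatever the others report.
\item \emph{Individual rationality} (IR): a truthful buyer $i$ has $u_i\ge0$, and a truthful seller $j$ has $u_j\ge v_j$.
\item \emph{Direct-trade strong/weak budget balance} (DSBB/DWBB): the outcome consists of bilateral trades, no item is traded twice, and in each trade the buyer pays exactly/at least what the seller receives.
\end{itemize}
A mechanism is a \emph{$\gamma$-approximation} if its expected welfare under truthful reports is at least $\gamma\cdot\OPT$.

In the \emph{online} setting, as in~\cite{BK21}, the sellers are approached before the buyers. Within each group, an adaptive adversary picks the next agent. It knows the true values and the yes-or-no answers of the earlier agents, but not the remaining values. By conditioning on its coins, we may assume that it is deterministic.

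\section{Matroid Double Auctions with Strong Budget Balance}
\label{sec:strong}

\subsection*{The Mechanism}

Each buyer $i$ has a price $p_i$ that is fixed in advance. If she is feasible and accepts it, this price is offered to sellers who have not yet been asked, until one agrees or none is left. Unsold items stay with their owners.

\begin{algorithm}[h]
\DontPrintSemicolon
$A\gets\emptyset$; \quad $Q\gets S$, in any fixed order\;
\For{$i\in B$ in a fixed order of non-increasing $p_i$}{
  \If{$A+i\in\I$ and $v_i\ge p_i$}{
    \While{$i\notin A$ and $Q\ne\emptyset$}{
      remove the first seller $j$ from $Q$\;
      \If{$v_j\le p_i$}{$j$ sells her item to $i$ at price $p_i$; \quad $A\gets A+i$\;}
    }
  }
}
\caption{Mechanism with Strong Budget Balance}
\label{alg:strong}
\end{algorithm}

Call buyer $i$ \emph{blocked} if, at the start of her turn,
\[
\text{(i) every seller $j\in Q$ has $v_j>p_i$,}\qquad\text{or}\qquad\text{(ii) $A+i\notin\I$.}
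\]
Case (i) includes $Q=\emptyset$. Whether $i$ is blocked does not depend on $v_i$. A blocked buyer gets nothing, and an unblocked buyer trades exactly when $v_i\ge p_i$.

\subsection*{The Pricing}

Let $O(\bv)$ be the set of buyers served in an optimal allocation for the profile $\bv$, with ties broken in a fixed way. Then $O(\bv)\in\I$ and $|O(\bv)|\le k$. For a constant $\alpha\in(0,1)$, put
\[
x_i=\Pr[i\in O(\bv)],\qquad c_i=\E\big[v_i\mathbf 1_{i\in O(\bv)}\big],\qquad p_i=\alpha\,c_i/x_i ,
\]
with $p_i=0$ if $x_i=0$. In either case, $x_ip_i=\alpha c_i$.

\subsection*{Properties of the Mechanism}

\begin{theorem}\label{thm:strong}
With $\alpha=\frac{\sqrt5-1}{2}$, Algorithm~\ref{alg:strong} is DSBB, DSIC and IR for all agents, and it is a $\frac{3-\sqrt5}{2}$-approximation. In particular, it is a $\frac13$-approximation.
\end{theorem}

We treat incentives first and welfare second.

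\begin{lemma}
Algorithm~\ref{alg:strong} is feasible, DSBB, DSIC and IR.
\end{lemma}

\begin{proof}
The set $A$ stays independent, each seller trades at most once, and each trade has a single price. An agent has at most one opportunity to trade: a buyer if she is unblocked, and a seller when she is removed from $Q$. Her report affects neither the existence of this opportunity nor its price. A truthful report selects the better of trading and not trading.
\end{proof}

\begin{lemma}\label{lem:charge}
Fix any profile $\bv$. If $I\in\I$ consists of at most $k$ blocked buyers, then
\[
\sum_{i\in I}p_i\le\sum_{j\in S}u_j .
\]
\end{lemma}

\begin{proof}
Let $i_1,i_2,\dots$ be the members of $I$ in the order of their turns. It suffices to show, for each $\ell\le|I|$, that at least $\ell$ sellers have utility at least $p_{i_\ell}$. The $\ell$-th largest seller utility is then at least $p_{i_\ell}$, and we can sum over $\ell$.

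Suppose that some $i\in\{i_1,\dots,i_\ell\}$ is blocked by (i). The sellers in $Q$ at the start of her turn have $u_j\ge v_j>p_i$. Every other seller has already been offered at least $p_i$, and so has $u_j\ge p_i$. Thus all $k\ge\ell$ sellers have utility at least $p_i\ge p_{i_\ell}$.

Otherwise, $i_1,\dots,i_\ell$ are all blocked by (ii). Consider $A$ at the start of the turn of $i_\ell$. Since $A$ only grows, none of these $\ell$ buyers can be added to it, so $|A|\ge\ell$ by the exchange axiom. The buyers in $A$ have each paid at least $p_{i_\ell}$, to distinct sellers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $U_B$ and $U_S$ be the expected total utilities of the buyers and of the sellers. Payments cancel, so the expected welfare is $U_B+U_S$. Let $\beta_i$ be the probability that buyer $i$ is blocked.

\medskip\noindent\textbf{Buyers.}
We have $\E[(v_i-p_i)^+]\ge\E[(v_i-p_i)\mathbf 1_{i\in O(\bv)}]=(1-\alpha)c_i$. Being blocked is independent of $v_i$, so
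\[
U_B\ge(1-\alpha)\sum_{i\in B}(1-\beta_i)c_i .
\]

\noindent\textbf{Sellers.}
Draw $\bw\sim\mathcal D$ independently of $\bv$. Apply Lemma~\ref{lem:charge} to the buyers in $O(\bw)$ who are blocked under $\bv$. Taking expectations gives
\[
U_S\ge\sum_{i\in B}\beta_ix_ip_i=\alpha\sum_{i\in B}\beta_ic_i .
\]

\noindent\textbf{Combination.}
By IR, we also have $U_S\ge\sum_{j\in S}\E[v_j]$. Therefore
\[
\OPT\le\sum_{i\in B}c_i+\sum_{j\in S}\E[v_j]\le\frac{1}{1-\alpha}\,U_B+\Big(\frac1\alpha+1\Big)U_S .
\]
For $\alpha=\frac{\sqrt5-1}{2}$, both coefficients equal $\frac{2}{3-\sqrt5}$.
\end{proof}

\section{Matroid Double Auctions with Weak Budget Balance and Online Arrival}
\label{sec:weak}

\subsection*{The Mechanism}

The set $A$ now contains both buyers who have bought an item and sellers who have decided to keep theirs. An arriving agent $e$ is quoted one price $p_e(A)$. A seller who is willing to sell at her price waits in a pool $Q$. Again, unsold items stay with their owners.

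\begin{algorithm}[h]
\DontPrintSemicolon
$A\gets\emptyset$; \quad $Q\gets\emptyset$\;
\For{each seller $j$ on arrival}{
  $P_j\gets p_j(A)$\;
  \leIf{$v_j\ge P_j$}{$A\gets A+j$}{$Q\gets Q+j$}
}
\For{each buyer $i$ on arrival}{
  $P_i\gets p_i(A)$\;
  \If{$v_i\ge P_i$}{
    $A\gets A+i$; \quad remove any seller $j$ from $Q$ (the adversary may choose)\;
    $i$ gets the item of $j$ and pays $P_i$; \quad $j$ receives $P_j$\;
  }
}
\caption{Mechanism with Weak Budget Balance and Online Arrival}
\label{alg:weak}
\end{algorithm}

\subsection*{The Pricing}

Give each seller $j$ a new twin element $j'$, and let $S'$ be the set of twins. For a buyer $i$, put $i'=i$. Call $X\subseteq B\cup S\cup S'$ \emph{independent} if $X\cap B\in\I$ and $|X|\le k$. This is a matroid, obtained from $(B,\I)$ by adding unconstrained elements and truncating to rank $k$. In this section, rank and span refer to this matroid.

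For a sample $\bw\sim\mathcal D$ and $t\ge0$, let $L_t=\{e':e\in B\cup S,\ w_e>t\}$. This set may contain twins, but it never contains a seller. For an element $f$ and an independent set $X$, define
\[
p_f(X)=\frac12\int_0^\infty\Pr_{\bw}\big[f\in\spn(X\cup L_t)\big]\,dt\ \in[0,\infty].
\]
For independent sets $X\subseteq Y$, every element $f$ and every seller $j\notin X$, we have
\begin{equation}\label{eq:order}
p_j(X)\le p_f(X)\le p_f(Y).
\end{equation}
The second inequality holds because spans grow. For the first, note that $j\notin X\cup L_t$ and that $j$ can be added to any independent set of size less than $k$. Hence $X\cup L_t$ spans $j$ only if it has rank $k$, in which case it also spans $f$.

\subsection*{Properties of the Mechanism}

\begin{theorem}\label{thm:weak}
Against every adaptive adversary, Algorithm~\ref{alg:weak} is DWBB, DSIC and IR for all agents, and it is a $\frac12$-approximation.
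\end{theorem}

The theorem is the combination of the next two lemmas.

\begin{lemma}
Algorithm~\ref{alg:weak} is feasible, DWBB, DSIC and IR.
\end{lemma}

\begin{proof}
If $A+e$ is dependent, then $e\in\spn(A)$ and $P_e=\infty$. So $A$ stays independent. In the second loop we have $|Q|=k-|A|$ before each arrival, so an item is available whenever a buyer accepts. If buyer $i$ trades with seller $j$, then $j$ arrived first, and \eqref{eq:order} gives $P_j\le P_i$. This is DWBB.

An agent's report does not affect her price, and it enters the run only through her yes-or-no answer. A buyer chooses between the utilities $v_i-P_i$ and $0$. A seller gets $v_j$ if she keeps her item, and either $v_j$ or $P_j$ if she joins $Q$. In both cases the truthful answer is optimal, and it is at least as good as not participating.
\end{proof}

\begin{lemma}
The expected welfare of Algorithm~\ref{alg:weak} is at least $\frac12\OPT$.
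\end{lemma}

\begin{proof}
For an independent set $X$, define
\[
R(X)=\int_0^\infty\E_{\bw}\big[\rk(X\cup L_t)-|X|\big]\,dt .
\]
This is finite, because the integrand is at most $\E|L_t|$ and the values have finite means. In a feasible allocation for $\bw$, the elements $e'$ of the item holders $e$ form an independent set. So at most $\rk(L_t)$ holders have value above $t$, and integrating gives $R(\emptyset)\ge\OPT$.

From now on, $A$ denotes the final set. The welfare is at least
\[
\sum_{e\in A}v_e=\sum_{e\in A}P_e+\sum_{e\in B\cup S}(v_e-P_e)^+ .
\]
We call these two sums the base value and the surplus.

\medskip\noindent\textbf{Base value.}
Adding an element $e\notin X$ to $X$ lowers $\rk(X\cup L_t)-|X|$ by one if $e\in\spn(X\cup L_t)$, and leaves it unchanged otherwise. Thus $p_e(X)=\frac12(R(X)-R(X+e))$ whenever $X+e$ is independent. The accepted prices telescope:
\begin{equation}\label{eq:base}
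\sum_{e\in A}P_e=\tfrac12R(\emptyset)-\tfrac12R(A).
\end{equation}

\noindent\textbf{Surplus.}
Fix $\bv$, and with it $A$ and all $P_e$. Let $G$ be any fixed set disjoint from $A$ such that $A\cup G$ is independent. The set $\spn(A\cup L_t)$ contains $A$, and so it contains at most $\rk(A\cup L_t)-|A|$ elements of $G$. Taking expectations and integrating gives
\begin{equation}\label{eq:cheap}
\sum_{f\in G}p_f(A)\le\tfrac12R(A).
\end{equation}

Now draw a fresh sample $\bw$. Extend $A$ greedily: scan the elements $e'\notin A$ by non-increasing $w_e$, and add each one that preserves independence. Let $G(\bw)$ be the set of added elements. The elements of $L_t$ are scanned first, so $|G(\bw)\cap L_t|=\rk(A\cup L_t)-|A|$ for every $t$. Integrating gives $\E_{\bw}\big[\sum_{e'\in G(\bw)}w_e\big]=R(A)$. By \eqref{eq:order}, every agent $e$, whether buyer or seller, has $P_e\le p_{e'}(A)$. Applying \eqref{eq:cheap} to each realization of $G(\bw)$, we obtain
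\[
\E_{\bw}\Big[\sum_{e\in B\cup S}(w_e-P_e)^+\Big]\ge\E_{\bw}\Big[\sum_{e'\in G(\bw)}\big(w_e-p_{e'}(A)\big)\Big]\ge\tfrac12R(A).
\]
Changing $v_e$ does not change the run before $e$ arrives, so $P_e$ is independent of $v_e$. Hence $(v_e,P_e)$ and $(w_e,P_e)$ have the same distribution. Averaging over $\bv$ shows that the expected surplus is at least $\frac12\E[R(A)]$.

\medskip\noindent\textbf{Combination.}
Adding the expectation of \eqref{eq:base}, the expected welfare is at least $\frac12R(\emptyset)\ge\frac12\OPT$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

One offer per agent suffices for both matroid theorems of Braun and Kesselheim. As they observe, the online ratio $1/2$ is best possible, since one seller of value zero gives the classical prophet problem. They ask whether $1/2$ can also be reached with strong budget balance, possibly even online. Theorem~\ref{thm:strong} narrows the offline gap but does not answer this question. In our proof, the loss arises because the sellers' utility has to cover both the blocked buyers and the sellers' own initial values.

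\end{document}
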